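\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\bmu}{\bar\mu_N}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\defi}{\overset{(\mathrm{def})}{=}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}

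\title{CLT for real $\beta$-ensembles at high and intermediate temperature\\ with rough potentials and test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the linear statistics of the real $\beta$-ensemble with $N$ particles when $\beta\to0$. Our main estimate is a Berry--Esseen bound, with an explicit variance, which requires no smoothness of the potential or of the test function. It is effective as soon as $\beta\ln N\to0$, and we show that in this generality the statement is false when $\beta\ln N\to\infty$. For $N\beta$ fixed, we deduce that the CLT holds if and only if the test function is square integrable for the equilibrium measure, with the optimal rate $N^{-1/2}$ under a third moment condition. For $N\beta\to\infty$ and $\beta\to0$ at arbitrary speeds, we prove the CLT for test functions in $H^{s}$, $s>1/2$, and H\"older potentials which may be multi-cut or critical. The proofs rest on a variance inequality of Brascamp--Lieb type, valid without convexity, for the dynamics that resamples one particle at a time.
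\end{abstract}

\tableofcontents

\section{Introduction and main results}
\subsection{Setting of the problem}
Let $N\geq2$, $\beta>0$, and let $V:\R\to\R\cup\{+\infty\}$ be measurable. Throughout the paper we write
$$P\defi\frac{N\beta}{2},\qquad p\defi\frac{(N-1)\beta}{2},$$
and we assume that $0<\int_\R(1+x^2)^pe^{-V(x)}dx<\infty$. We consider the probability measure
\begin{equation}\label{eq:model}
d\P_N^{V,P}(x_1,\dots,x_N)\defi\frac1{\mathcal Z_N^P[V]}\prod_{i<j}|x_i-x_j|^{\beta}e^{-\sum_{i=1}^NV(x_i)}dx_1\dots dx_N ,
\end{equation}
usually abbreviated to $\P$. Let $\hat\mu_N=\frac1N\sum_i\delta_{x_i}$, and let $\bmu=\E[\hat\mu_N]$ be the law of $x_1$. Writing $\mu(f)$ for $\int fd\mu$, the centered linear statistic is
$$F_N(f)\defi\sum_{i=1}^Nf(x_i)-N\bmu(f).$$

At \textit{high temperature}, $P$ and $V$ are fixed. Then $\hat\mu_N$ converges to the \textit{thermal equilibrium measure} $\mu_V^P$, whose density solves
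\begin{equation}\label{eq:thermal}
V(x)-2P\int_\R\ln|x-y|\,\rho_V^P(y)dy+\ln\rho_V^P(x)=\text{constant}
\end{equation}
on $\{V<\infty\}$ and vanishes elsewhere. We set $\mathrm{fluct}_N=\hat\mu_N-\mu_V^P$. At \textit{intermediate temperature}, $\beta\to0$, $P\to\infty$ and $V=PW$ for a fixed function $W$. The limit of $\hat\mu_N$ is then the minimizer $\mu_W$ of $\mu(W)-\iint\ln|x-y|d\mu(x)d\mu(y)$.

Dworaczek Guera and Memin \cite{DM} proved that at high temperature $\sqrt N\mathrm{fluct}_N(f)$ is asymptotically Gaussian if $f\in\mathcal C^2(\R)$ and $f,f',f''$ are bounded. They assume that $V\in\mathcal C^3(\R)$, that $|V'|\to\infty$, that $\mu_V^P$ satisfies a Poincar\'e inequality, and several growth conditions on $V',V'',V^{(3)}$. We remove these hypotheses, obtain the optimal rate, and allow $P$ to diverge with $N$.

\subsection{Connection with the literature}
\paragraph{The high-temperature regime}
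Besides \cite{DM}, the CLT was obtained by Nakano and Trinh \cite{NT} for quadratic $V$, by Hardy and Lambert \cite{HL} on the circle, with a rate for smooth test functions, and by Mazzuca and Memin \cite{MM} for polynomial $V$ and $f$. More recently, Delgadino, Gvalani and Rosenzweig \cite{DGR} and Wang and Zhao \cite{WZ} proved uniform bounds and determinant asymptotics for the modulated partition function of logarithmic, Coulomb and Riesz gases in this regime. In \cite{DGR} this yields a CLT for linear statistics around a bounded background density. We therefore do not regard the qualitative part (i) of Theorem \ref{thm:high} as a main novelty. A companion work on quantitative CLTs, in the same mean-field scaling, is announced in \cite{DGR}. We have not seen it, and it may overlap with part (ii). These CLTs all concern fixed $P$.

\paragraph{Intermediate temperatures}
The closest work is that of Dworaczek Guera, Lambert and Peilen \cite{DLP}, where $W$ is analytic, one-cut regular and off-critical. They prove a global CLT for $\beta\gg N^{-1+\kappa}$ and $f\in\mathcal C^r$, with $r$ depending on $\kappa>0$. They also prove a mesoscopic CLT in the bulk for $N^{-1+\kappa}\ll\beta\ll(\ln N)^{-1-\kappa}$ and rescaled $\mathcal C_c^3$ or $\mathcal C_c^5$ functions. Theorems \ref{thm:uniform} and \ref{thm:inter} give Gaussian fluctuations for wider ranges of $\beta$, of potentials and of test functions. On the other hand, \cite{DLP} contains local laws, explicit mesoscopic variances and an expansion of the mean, which we do not recover: when $P\to\infty$ we center by the expectation.

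\paragraph{CLTs with fixed $\beta$}
The subject starts with Johansson \cite{Joh}; see \cite{BLS} for general potentials. In the multi-cut case the fluctuations are in general not Gaussian \cite{Shc,BG}. Theorem \ref{thm:inter} shows that this effect disappears however slowly $\beta$ tends to zero. For quadratic potentials, Zhang \cite{Zh} treats test functions in $H^s$, $s>1/2$, supported in the bulk.

\paragraph{Resampling dynamics}
Bochner identities for Glauber dynamics in the continuum are due to \cite{KL,BCDP}. Kondratiev, Kuna and Ohlerich \cite{KKO} used them to obtain a spectral gap when $1-e^{-\phi}$ is positive definite, $\phi$ being the pair potential. We adapt this idea to a fixed number of particles, and we use the positive term quantitatively. The case of constant $\varphi$ in Proposition \ref{prop:BL} is a continuous counterpart of known properties of strongly log-concave measures \cite{ALOV,BH}.

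\subsection{Main results}
We identify $\T=\R\cup\{\infty\}$ with the unit circle by $x=\tan(\theta/2)$. The chordal distance, the logarithmic kernel and the potential of a measure $\tau$ are
$$\dd(x,y)\defi\frac{2|x-y|}{\sqrt{(1+x^2)(1+y^2)}},\qquad g\defi-\ln\dd,\qquad U^\tau(x)\defi\int g(x,y)d\tau(y).$$
For a probability measure $\mu$ and $f\in L^2(\mu)$, our variance is
\begin{equation}\label{def:sigma}
\sigma_{\mu,P}^2(f)\defi\inf_{\varphi\in\mathcal C(\T)}\Big\{\int(f-\varphi)^2d\mu+\frac1P[\varphi]^2\Big\},\qquad
[\varphi]^2\defi\frac1{4\pi^2}\iint_{\R^2}\Big(\frac{\varphi(x)-\varphi(y)}{x-y}\Big)^2dxdy .
\end{equation}
Lemma \ref{lem:sigma} rewrites it in the resolvent form usual in mean-field theory. Finally, let $\dK(X)=\sup_z|\P(X\leq z)-\Phi(z)|$, where $\Phi$ is the standard normal distribution function.

We begin with the setting of \cite{DM}.

\begin{assumption}\label{ass:V}
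$V$ is bounded from below, and $0<\int_\R(1+|x|)^{2P+\delta}e^{-V(x)}dx<\infty$ for some $\delta>0$.
\end{assumption}

The integrability condition is nearly necessary: if $\mathcal Z_N^P[V]<\infty$ for all $N$, it holds for all $\delta<0$.

\begin{theorem}\label{thm:high}
Fix $P>0$ and $V$ satisfying Assumption \ref{ass:V}. Let $\sigma=\sigma_{\mu_V^P,P}$, and let $f:\R\to\R$ be measurable. The constants $c,C>0$ below depend only on $V$ and $P$.
\begin{enumerate}[label=(\roman*)]
\item If $f\in L^2(\mu_V^P)$, then $\sqrt N\mathrm{fluct}_N(f)$ converges to $\mathcal N(0,\sigma^2(f))$ in law and with its first two moments. Moreover $c\Var_{\mu_V^P}(f)\leq\sigma^2(f)\leq\Var_{\mu_V^P}(f)$.
\item If $\mu_V^P(f)=0$ and $\mu_V^P(f^2)=1$, then
$$\dK\Big(\frac{\sqrt N\mathrm{fluct}_N(f)}{\sigma(f)}\Big)\leq\frac{C\,\mu_V^P(|f|^3)}{\sqrt N}.$$
\item If $f\notin L^2(\mu_V^P)$, then $\sup_{b\in\R}\P\big(|\sqrt N\hat\mu_N(f)-b|\leq A\big)\to0$ for every $A>0$.
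\end{enumerate}
\end{theorem}

Our central result is non-asymptotic, and the potential enters its error term through a single number. For a probability measure $\tau$ on $\T$, define the probability measures
\begin{equation}\label{def:pi}
d\nu\propto(1+x^2)^pe^{-V(x)}dx,\qquad d\pi^\tau\propto e^{-2pU^\tau}d\nu .
\end{equation}
If $\tau$ is the empirical measure of $x_2,\dots,x_N$, then $\pi^\tau$ is the conditional law of $x_1$. Fix $\alpha\in(0,1)$ and set
\begin{equation}\label{def:eps}
K\defi\sup_\tau\sup_{x\in\T}\int\dd(x,y)^{-\alpha}d\pi^\tau(y)\in[1,\infty],\qquad\eps\defi\beta\ln\big(2K(1+P)\big)+\frac1N .
\end{equation}

\begin{theorem}\label{thm:uniform}
There are $\eps_0,C>0$, depending only on $\alpha$, such that the following holds for all $N$, $\beta$, $V$ with $\eps\leq\eps_0$. Let $f\in L^2(\mu_V^p)$ be non-constant, and $s^2=N\sigma^2_{\mu_V^p,p}(f)$. Then
\begin{enumerate}[label=(\roman*)]
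\item $e^{-C\eps}\mu_V^p\leq\bmu\leq e^{C\eps}\mu_V^p$;
\item $|\Var F_N(f)-s^2|\leq C\eps s^2$;
\item $\displaystyle\dK\Big(\frac{F_N(f)}s\Big)\leq C\Big(\frac{\|f\|_\infty}s+\sqrt\eps\Big)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The function $f$ may be discontinuous, depend on $N$, and live on any scale or on several scales. The term $\|f\|_\infty/s$ is optimal, because the statistic is lattice-valued when $f$ is an indicator function. For the same reason the rate in Theorem \ref{thm:high}(ii) is optimal. By \eqref{eq:lower} below, $s^2\geq c\Var_{\mu_V^p}(f)/\eps$, so the bound in (iii) is at most $C\sqrt\eps\,\|f\|_\infty\Var_{\mu_V^p}(f)^{-1/2}$.
\end{remark}

We turn to $V=PW$. Let $\Sigma$ be the set where $W-2\int\ln|\cdot-y|d\mu_W(y)$ attains its minimum.

\begin{assumptions}\label{ass:W}
The potential $W:\R\to\R$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $W$ is locally H\"older continuous, and $\liminf_{|x|\to\infty}W(x)/(2\ln|x|)>1$.
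\item $\Sigma$ is a finite union of intervals and points, and the absolutely continuous part of $\mu_W$ has a positive density almost everywhere on $\Sigma$.
\end{enumerate}
\end{assumptions}

Every real analytic $W$ with $W(x)/\ln|x|\to\infty$ satisfies both conditions, whatever the number of cuts and the singular points \cite{DKM,KM}.

\begin{theorem}\label{thm:inter}
Let $V=PW$, and let $\beta\to0$ and $P\to\infty$ at arbitrary speeds.
\begin{enumerate}[label=(\roman*)]
\item Under Assumption \ref{ass:W}(i), $K\leq P^C$ for $N$ large, with $\alpha=1/2$. Hence Theorem \ref{thm:uniform} applies, with $\eps=O(\beta\ln P)$, whenever $\beta\ln P\to0$.
\item Under Assumptions \ref{ass:W}, let $f\in H^s_{\mathrm{loc}}(\R)$, $s>1/2$, have at most polynomial growth. Then, with convergence of the variance,
$$\sqrt\beta\,F_N(f)\overset{\mathrm{law}}{\longrightarrow}\mathcal N\big(0,\sigma_\Sigma^2(f)\big),\qquad\sigma^2_\Sigma(f)\defi2\inf\big\{[\varphi]^2:\ \varphi=f\text{ a.e. on }\Sigma\big\}.$$
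\end{enumerate}
\end{theorem}

One would like the CLT of Theorem \ref{thm:uniform} to hold whenever $\beta\to0$, at least when $K$ is polynomial in $N$. This is false.

\begin{proposition}\label{prop:sharp}
Let $\beta\to0$ and $\beta\ln N\to\infty$. There are potentials $V_N$ with $K\leq CN^3$ and functions $f_N$ with $\|f_N\|_\infty\leq2$ such that, with $s$ as in Theorem \ref{thm:uniform}, $s\to\infty$ and $|F_N(f_N)|/s\to\infty$ in probability.
\end{proposition}

For a fixed $W$ and $\beta\ln P\not\to0$, we leave open the case of test functions which depend on $N$ or are rougher than in Theorem \ref{thm:inter}(ii).

The main tool is the following inequality. The form $D$, defined in Lemma \ref{lem:fourier}, is a squared $H^{(1+\beta)/2}$ seminorm, and $\beta D(\varphi)\to2[\varphi]^2$ as $\beta\to0$ if $\varphi\in H^s(\T)$, $s>1/2$.

\begin{proposition}\label{prop:BL}
For all $0<\beta<1$, $N\geq2$ and $V$, all $f\in L^2(\bmu)$ and all $\varphi\in\mathcal C(\T)$,
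$$\Var F_N(f)\leq N\int(f-\varphi)^2d\bmu+\frac{4^\beta N}{N-1}\,\E\big[\dd(x_1,x_2)^{-\beta}\big]\,D(\varphi).$$
\end{proposition}

\subsection{Strategy}
The proofs in \cite{DM,HL,DLP} move the particles continuously, which requires derivatives of $V$ and $f$. We resample the particles instead. Let $\E_i$ be the conditional expectation given $(x_j)_{j\neq i}$, and $\mathcal L=\sum_i(\mathrm{id}-\E_i)$. Linearizing $\pi^\tau$ in $\tau$ suggests that
$$\mathcal L\big[F_N(\psi)\big]\approx F_N\big(\psi+2pU^{\psi\bmu}\big)\qquad\text{if }\bmu(\psi)=0.$$
The role of the master operator is thus played by the identity plus a nonnegative operator, and its inversion is immediate. The difficulty is the error of linearization when $P$ is large. We do not expand it. We bound from above the second moments of the two sides, and from below their covariance. The three bounds agree up to a factor $1+O(\eps)$, so the two sides are close in $L^2$. Stein's method then gives the CLT.

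\medbreak
\textbf{Outline.} Section \ref{s2} collects facts on kernels and on the variance \eqref{def:sigma}. Proposition \ref{prop:BL} is proved in Section \ref{s3}, and Theorem \ref{thm:uniform} in Sections \ref{s4} and \ref{s5}. Sections \ref{s6} and \ref{s7} contain the proofs of Theorems \ref{thm:high} and \ref{thm:inter}. The counterexample is in Appendix \ref{app}.

\section{Kernels on the circle, variance and equilibrium measure}\label{s2}
In the notation \eqref{def:pi}, $\P$ is proportional to $\prod_{i<j}\dd(x_i,x_j)^\beta\,\nu^{\otimes N}$. Let $\lambda=d\theta/2\pi=dx/\pi(1+x^2)$, $e_k=e^{\ii k\theta}$, $\hat\varphi(k)=\lambda(\varphi e_{-k})$ and $\hat\tau(k)=\tau(e_{-k})$. For a rotation invariant kernel $R$ we write
$$R*\tau=\int R(\cdot,y)d\tau(y),\qquad R\br{\tau,\tau'}=\iint R\,d\tau\,d\overline{\tau'},\qquad R\br\tau=R\br{\tau,\tau}.$$
For the logarithmic and power kernels used below, $R\br\tau=\sum_k\hat R(k)|\hat\tau(k)|^2$ whenever the double integral converges absolutely, as one sees by regularizing with the Poisson kernel. Recall that $\hat g(0)=0$, $\hat g(k)=1/(2|k|)$, $[\varphi]^2=\sum_k|k||\hat\varphi(k)|^2$, and that for $a>-1$
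\begin{equation}\label{eq:riesz}
\widehat{\dd^a}(k)=c_a\frac{(-a/2)_{|k|}}{(1+a/2)_{|k|}},\qquad c_a=\frac{\Gamma(1+a)}{\Gamma(1+a/2)^2},
\end{equation}
where $(b)_k=b(b+1)\cdots(b+k-1)$. We have $c_a=1+O(a^2)$, and $c_a\geq1$ by Jensen's inequality. The Poisson kernel $\mathcal P_y$ of radius $1-y$ satisfies $\mathcal P_y\leq2/y$ and
\begin{equation}\label{eq:poisson}
g-\mathcal P_y*g=\tfrac12\ln\big(1-y+y^2\dd^{-2}\big).
\end{equation}

For $0<\beta<1$, set
$$w\defi\dd^\beta/c_\beta,\qquad M\defi1-w,\qquad M^+\defi w^{-1}-1.$$
Off the diagonal, $|M|<1$, $M^+=\sum_{n\geq1}M^n$ and $MM^+=M^+-M$, the products being pointwise. Let $M_k$ and $M_k^+$ be the Fourier coefficients of $M$ and $M^+$.

\begin{lemma}\label{lem:fourier}
We have $M_0=0$, $M_0^+\geq0$, and $M_k,M_k^+>0$ for $k\neq0$. Uniformly in $\beta\leq1/2$ and $k\neq0$,
\begin{equation}\label{eq:coef}
M_0^+=O(\beta^2),\qquad M_k=\frac\beta{2|k|}|k|^{-\beta}e^{O(\beta)},\qquad M^+_k=\frac\beta{2|k|}|k|^{\beta}e^{O(\beta)}.
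\end{equation}
Moreover, there is $\kappa_\beta>0$ such that
\begin{equation}\label{def:D}
D(\varphi)\defi\sum_{k\neq0}\Big(1+\frac1{M_k}\Big)|\hat\varphi(k)|^2=\kappa_\beta\iint\frac{(\varphi(x)-\varphi(y))^2}{\dd(x,y)^{2+\beta}}d\lambda(x)d\lambda(y).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:riesz}, $M_0^+=c_\beta c_{-\beta}-1$ and, for $k\geq1$,
$$M_k=\frac{\beta}{2k+\beta}\prod_{j=1}^{k-1}\frac{j-\beta/2}{j+\beta/2},\qquad M_k^+=\frac{c_\beta c_{-\beta}\,\beta}{2k-\beta}\prod_{j=1}^{k-1}\frac{j+\beta/2}{j-\beta/2}.$$
This gives the signs and \eqref{eq:coef}. The integral $\int|1-e^{\ii k\theta}|^2|1-e^{\ii\theta}|^ad\lambda$ is analytic for $\mathrm{Re}\,a>-3$, and equals $2c_a\big(1-(-a/2)_k/(1+a/2)_k\big)$ for $a>-1$. At $a=-2-\beta$ it is therefore $2c_{-2-\beta}(1+1/M_k)$, which proves \eqref{def:D}.
\end{proof}

We call an absolutely continuous probability measure $\mu$ \textit{$K$-regular} if $\sup_x\int\dd(x,y)^{-\alpha}d\mu(y)\leq K$, and \textit{regular} if this holds for some finite $K$. In that case $x\mapsto g(x,\cdot)$ is continuous from $\T$ to $L^2(\mu)$, by uniform integrability. So for $h\in L^2(\mu)$ the potential $U^{h\mu}$ is continuous and bounded by $C_\alpha\sqrt K\|h\|_{L^2(\mu)}$. The operator
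$$\mathcal Gh\defi U^{h\mu}-\mu(U^{h\mu})$$
is Hilbert--Schmidt and nonnegative on the space $L_0^2(\mu)$ of centered functions.

\begin{lemma}\label{lem:sigma}
Let $\mu$ be regular, $\sigma=\sigma_{\mu,P}$, $f\in L^2(\mu)$, and $\psi=(\mathrm{id}+2P\mathcal G)^{-1}(f-\mu(f))$. Then
$$\sigma^2(f)=\mu(f\psi)=\mu(\psi^2)+2Pg\br{\psi\mu},$$
and the infimum \eqref{def:sigma} is attained at $\varphi=\mu(f)+2P\mathcal G\psi$. In particular $\sigma$ is a seminorm, and $|\mu(\psi h)|\leq\sigma(f)\sigma(h)$ for $h\in L^2(\mu)$. For Lipschitz $G$ and bounded $f_1,f_2$,
\begin{equation}\label{eq:markov}
\sigma(G\circ f)\leq\|G\|_{\mathrm{Lip}}\sigma(f),\qquad\sigma(f_1f_2)\leq\|f_1\|_\infty\sigma(f_2)+\|f_2\|_\infty\sigma(f_1).
\end{equation}
\end{lemma}

\begin{proof}
For $\varphi\in\mathcal C(\T)$, the Cauchy--Schwarz inequality on the Fourier side gives $\mu(\varphi\psi)^2\leq2[\varphi]^2g\br{\psi\mu}$. Hence
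$$2\mu(f\psi)\leq\mu\big((f-\varphi)^2\big)+P^{-1}[\varphi]^2+\mu(\psi^2)+2Pg\br{\psi\mu}.$$
The last two terms add up to $\mu(f\psi)$, so $\sigma^2(f)\geq\mu(f\psi)$. The stated $\varphi$ achieves equality, because $f-\varphi=\psi$ and $[\varphi]^2=2P^2g\br{\psi\mu}$. For \eqref{eq:markov}, use the competitors $G\circ\varphi$ and $\varphi_1\varphi_2$, where $\varphi_i$ is the minimizer for $f_i$ truncated at $\pm\|f_i\|_\infty$.
\end{proof}

\begin{lemma}\label{lem:existence}
If $\nu$ is $K_0$-regular, then $\pi^\tau\leq C\nu$ for all $\tau$, with $C$ bounded when $\alpha$ is fixed and $p,K_0$ are bounded. Equation \eqref{eq:thermal} with parameter $p$ has a unique probability solution $\mu_V^p$, and $\mu_V^p=\pi^{\mu_V^p}$.
\end{lemma}

\begin{proof}
We have $U^\tau\geq-\ln2$, and $\nu(e^{-2pU^\tau})\geq\exp(-2p\sup U^\nu)$ by Jensen's inequality. This gives the first claim. Equation \eqref{eq:thermal} is a rewriting of $\mu=\pi^\mu$. The map $\tau\mapsto\pi^\tau$ is weakly continuous on the compact convex set of probability measures $\tau\leq C\nu$, so it has a fixed point by the Schauder--Tychonoff theorem. Two fixed points satisfy $\int\ln\frac{d\mu}{d\mu'}d(\mu-\mu')=-2pg\br{\mu-\mu'}\leq0$, so they are equal.
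\end{proof}

Since $\nu=\pi^\lambda$, the lemma applies whenever the constant $K$ of \eqref{def:eps} is finite.

\section{Variance inequality, proof of Proposition \ref{prop:BL}}\label{s3}
\subsection{Two particles}
Let $\pi$ be an absolutely continuous probability measure, $H=w*\pi>0$ and $c=w\br\pi=1-M\br\pi\leq1$. Let $(x,y)$ have law $c^{-1}w\,\pi\otimes\pi$. Its marginal is $m=c^{-1}H\pi$, and we write $(\cdot,\cdot)$ for the inner product of $L^2(m)$. On $L_0^2(m)$, consider the self-adjoint contraction
$$Sv(x)\defi-\E[v(y)\,|\,x]=-\frac{w*(v\pi)(x)}{H(x)}.$$
The space $\mathcal D=\{\varphi\in\mathcal C(\T):D(\varphi)<\infty\}$ is, by \eqref{def:D}, stable under products and under inversion of nonvanishing functions. It contains $w*\tau$ for every finite signed measure $\tau$, because $\sum_kM_k=1$. So it contains $H$ and $Sv$. On $\mathcal D$ we define
$$D_\pi(\varphi,\chi)\defi\frac{\kappa_\beta}c\iint\frac{(\varphi(x)-\varphi(y))(\chi(x)-\chi(y))}{\dd(x,y)^{2+\beta}}H(x)H(y)d\lambda(x)d\lambda(y),\qquad D_\pi(\varphi)\defi D_\pi(\varphi,\varphi).$$

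\begin{lemma}\label{lem:two}
Let $\varphi\in\mathcal D$ and $v\in L_0^2(m)$.
\begin{enumerate}[label=(\alph*)]
\item $D_\pi(\varphi,Sv)=(\varphi,(1+S)v)$, and $0\leq S\leq1$.
\item Let $G(x,y)$ be symmetric and square integrable, $u_1=G-\E[G|y]$ and $u_2=G-\E[G|x]$. Then $\E[u_1u_2]\geq0$ and $\E[\varphi(x)u_1]^2\leq D_\pi(\varphi)\E[u_1u_2]$. If $G=v(x)+v(y)$, then $\E[u_1u_2]\leq(v,Sv)$.
\item $(v,Sv)\leq c^{-1}M\br{v\pi}$ and $(v,S(1+S)^{-1}v)\leq(\min H)^{-2}M\br{vm}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B(\varphi,\chi)=\lambda(\varphi\chi)-D(\varphi,\chi)$. Comparing Fourier coefficients gives $B(\varphi,w*\tau)=\tau(\varphi)$. Expanding the integrands gives the ground state identity (as in \cite{FLS})
$$D(\varphi H,\chi H)=cD_\pi(\varphi,\chi)+D(\varphi\chi H,H).$$
Therefore $B(\varphi H,\chi H)=B(\varphi\chi H,H)-cD_\pi(\varphi,\chi)=c(\varphi,\chi)-cD_\pi(\varphi,\chi)$. For $\chi=Sv$ the left-hand side is $-B(\varphi H,w*(v\pi))=-c(\varphi,v)$, which proves the identity.

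Taking $\varphi=Sv$ shows that $S(1+S)\geq0$. If $(1+S)v=0$, then $D_\pi(Sv)=0$, so $v=-Sv$ is constant and hence zero. Thus $(1+S)^{1/2}$ has dense range, and $S\geq0$.

(b) We may assume $\E G=0$. Let $a(x)=\E[G|x]$ and $b=(1+S)a$. Then
$$\E[u_1u_2]=\E[G^2]-(a,(2+S)a),\qquad\E[\varphi(x)u_1]=(\varphi,b)=D_\pi(\varphi,Sa).$$
From $\E(G-b(x)-b(y))^2\geq0$ we get
$$\E[G^2]\geq4(a,b)-2(b,(1-S)b)=2(a,(1+S)(1+S^2)a).$$
Hence $\E[u_1u_2]\geq(Sa,(1+S)a)=D_\pi(Sa)$, and we conclude by the Cauchy--Schwarz inequality for $D_\pi$. If $G=v(x)+v(y)$, then $u_1=v(x)+Sv(y)$ and $\E[u_1u_2]=(v,(S-S^3)v)$.

(c) The first bound follows from $c(v,Sv)=-w\br{v\pi}=M\br{v\pi}-\pi(v)^2$. For the second, let $\varphi=S(1+S)^{-1}v$. By (a),
$$D_\pi(\varphi)=(\varphi,v)\leq D(\varphi)^{1/2}M\br{vm}^{1/2}\leq(\min H)^{-1}D_\pi(\varphi)^{1/2}M\br{vm}^{1/2}.\qedhere$$
\end{proof}

\subsection{From two to \texorpdfstring{$N$}{N} particles}
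Let $\omega=(x_2,\dots,x_N)$ and $\eta=(x_3,\dots,x_N)$. We write $\pi_\omega$ for the law of $x_1$ given $\omega$. Given $\eta$, the pair $(x_1,x_2)$ is as in Lemma \ref{lem:two}, with $\pi=\pi_\eta\propto\prod_{j\geq3}\dd(\cdot,x_j)^\beta\nu$. We denote the associated objects by $H_\eta,c_\eta,m_\eta,S_\eta$. For a kernel $R$ and a real function $h$,
\begin{equation}\label{eq:cavity}
\E\big[c_\eta^{-1}R\br{h\pi_\eta}\big]=\E\Big[h(x_1)h(x_2)\frac{R(x_1,x_2)}{w(x_1,x_2)}\Big],
\end{equation}
provided that the right-hand side converges absolutely.

\begin{proof}[Proof of Proposition \ref{prop:BL}]
Assume $\varphi\in\mathcal D$. Let $G\in L^2(\P)$ be symmetric and $u_i=G-\E_iG$. Then
\begin{equation}\label{eq:bochner}
\E[(\mathcal LG)^2]=N\E[u_1^2]+N(N-1)\E[u_1u_2].
\end{equation}
By Lemma \ref{lem:two}(b), applied conditionally on $\eta$,
$$\E[F_N(f)\mathcal LG]=N\E[f(x_1)u_1]\leq N\bmu\big((f-\varphi)^2\big)^{1/2}\E[u_1^2]^{1/2}+N\E[D_{\pi_\eta}(\varphi)]^{1/2}\E[u_1u_2]^{1/2}.$$
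By \eqref{eq:bochner}, the right-hand side is at most
$$\Big(N\bmu\big((f-\varphi)^2\big)+\frac N{N-1}\E[D_{\pi_\eta}(\varphi)]\Big)^{1/2}\E[(\mathcal LG)^2]^{1/2}.$$
The operator $\mathcal L$ is bounded and self-adjoint on symmetric functions. Its kernel consists of the constants, since $\P$ is equivalent to $\nu^{\otimes N}$. We may therefore let $\mathcal LG\to F_N(f)$ in $L^2$. Finally $H_\eta\leq2^\beta/c_\beta$, and $\E[c_\eta^{-1}]=c_\beta\E[\dd(x_1,x_2)^{-\beta}]$ by \eqref{eq:cavity}. So $\E[D_{\pi_\eta}(\varphi)]\leq4^\beta\E[\dd(x_1,x_2)^{-\beta}]D(\varphi)$.
\end{proof}

Taking $\varphi$ constant, we obtain for every complex $h\in L^2(\bmu)$
\begin{equation}\label{eq:negative}
\Var F_N(h)\leq N\Var_{\bmu}(h),\qquad\text{that is,}\qquad\E\big[h(x_1)\overline{h(x_2)}\big]\leq|\bmu(h)|^2.
\end{equation}

We record three more facts. For real $h\in L^2(\bmu)$, set
$$Y(h)\defi\mathcal L[F_N(h)],\qquad\mathcal S(h)\defi\E\big[(v,S_\eta v)\big]\quad\text{with }v=h-m_\eta(h).$$
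Exchangeability gives, for symmetric $G\in L^2(\P)$,
\begin{equation}\label{eq:ipp}
\E[Y(h)G]=N\,\E\big[\Cov_{\pi_\omega}(h,G(\cdot,\omega))\big].
\end{equation}
Equation \eqref{eq:bochner} and Lemma \ref{lem:two}(b) give
\begin{equation}\label{eq:Y2}
\E[Y(h)^2]\leq N\bmu(h^2)+N(N-1)\mathcal S(h).
\end{equation}
Lemma \ref{lem:two}(c), the triangle inequality and \eqref{eq:cavity} give
\begin{equation}\label{eq:Sbound}
\mathcal S(h)^{1/2}\leq\E\big[h(x_1)h(x_2)M^+(x_1,x_2)\big]^{1/2}+\E\big[m_\eta(h)^2(c_\eta^{-1}-1)\big]^{1/2},
\end{equation}
whenever the first expectation converges absolutely.

\section{Sharp variance estimate, proof of Theorem \ref{thm:uniform}(i) and (ii)}\label{s4}
In Sections \ref{s4} and \ref{s5}, constants depend only on $\alpha$, and $\eps\leq\eps_0$ is small. In particular $\beta\leq\alpha/4$ and $N\geq3$. \textbf{In these two sections we write $\mu=\bmu$, $\sigma=\sigma_{\mu,p}$ and $\|\cdot\|=\|\cdot\|_{L^2(\mu)}$.} We also set
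$$L\defi\big(2K(1+P)\big)^{2/\alpha},\qquad\|h\|_*^2\defi\|h\|^2+2pg\br{h\mu},$$
so that $\beta\ln L\leq C\eps$.

The measures $\pi_\omega$ and $\pi_\eta$ are of the form $\pi^\tau$; for $\pi_\eta$, complete the missing mass by $\lambda$, whose potential is zero. They are therefore $K$-regular, and so are $m_\eta$ and $\mu$, which are averages of $\pi_\omega$. For a $K$-regular $\tau$ we have $\int\dd(x,y)^{-\beta}d\tau(y)\leq K^{\beta/\alpha}\leq1+C\eps$. Since $\dd\leq2$, this implies
\begin{equation}\label{eq:small}
\sup_x\int\big(|M|+|M^+|+\beta|g|\big)(x,y)\,d\tau(y)\leq C\eps .
\end{equation}
Thus $H_\eta$ and $c_\eta$ are $1+O(\eps)$. By Schur's test, $M$, $M^+$ and $\beta g$ define operators of norm at most $C\eps$ on $L^2(\tau)$. As $N\eps\geq1$, Lemma \ref{lem:sigma} yields
\begin{equation}\label{eq:lower}
\Var_\mu(f)\leq CN\eps\,\sigma^2(f).
\end{equation}

\subsection{Approximate inversion of \texorpdfstring{$\mathcal L$}{L}}
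We first show that $M$ and $M^+$ are both close to $\beta g$.

\begin{lemma}\label{lem:kernels}
For $h\in L^2(\mu)$,
$$N\sum_{k\neq0}\Big(\Big|M_k-\frac\beta{2|k|}\Big|+\Big|M^+_k-\frac\beta{2|k|}\Big|\Big)|\widehat{h\mu}(k)|^2\leq C\eps\|h\|_*^2,\qquad N\sum_{|k|>L}M_k^+|\widehat{h\mu}(k)|^2\leq C\|h\|^2.$$
In particular $NM^+\br{h\mu}\leq C\|h\|_*^2$ if $\mu(h)=0$.
\end{lemma}

\begin{proof}
We use \eqref{eq:coef}. For $|k|\leq L$, the two differences are at most $C\eps\beta/|k|$, which contributes $C\eps\,pg\br{h\mu}$. For $|k|>L$, they are at most $C\beta^2|k|^{\beta-1}\ln|k|\leq C\beta^2L^{-\alpha/2}|k|^{\alpha-1}$, while $M_k^+\leq C\beta L^{-\alpha/2}|k|^{\alpha-1}$. By \eqref{eq:riesz} and Schur's test,
$$\sum_{k\neq0}|k|^{\alpha-1}|\widehat{h\mu}(k)|^2\leq C\dd^{-\alpha}\br{h\mu}\leq CK\|h\|^2.$$
It remains to note that $N\beta KL^{-\alpha/2}\leq1$.
\end{proof}

\begin{lemma}\label{lem:conditional}
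For complex $h\in L^2(\mu)$ and real $\psi\in L_0^2(\mu)$,
\begin{gather}
\Var\big(\pi_\omega(h)\big)+\Var\big(m_\eta(h)\big)\leq C\big(M^+\br{h\mu}+\eps|\mu(h)|^2\big),\label{eq:condvar}\\
(N-1)\mathcal S(\psi)\leq2pg\br{\psi\mu}+C\eps\|\psi\|_*^2.\label{eq:Ssharp}
\end{gather}
\end{lemma}

\begin{proof}
Since $M^+\br\mu\leq C\eps$, it suffices to prove \eqref{eq:condvar} for real $h$ with $\mu(h)=0$. Let $a=m_\eta(h)$ and $v=h-a$. Then
$$\E[h(x_1)h(x_2)\,|\,\eta]=a^2-(v,S_\eta v),\qquad\pi_\omega(h)=a-S_\eta v(x_2).$$
By \eqref{eq:negative} and $S_\eta^2\leq S_\eta$, we get $\E[a^2]\leq\mathcal S(h)$ and $\E[\pi_\omega(h)^2]\leq2\mathcal S(h)$. Each kernel $M^n$ has nonnegative summable Fourier coefficients. So \eqref{eq:negative}, applied to the functions $he_k$, gives $\E[h(x_1)h(x_2)M^n(x_1,x_2)]\leq M^n\br{h\mu}$. We sum over $n\geq1$. The partial sums are bounded by $2/w$, so regularity and dominated convergence give
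$$\E\big[h(x_1)h(x_2)M^+(x_1,x_2)\big]\leq M^+\br{h\mu}.$$
Now \eqref{eq:Sbound} implies $\mathcal S(h)^{1/2}\leq M^+\br{h\mu}^{1/2}+C(\eps\mathcal S(h))^{1/2}$. As $\mathcal S(h)\leq\|h\|^2<\infty$, we obtain $\mathcal S(h)\leq4M^+\br{h\mu}$, and \eqref{eq:condvar} follows.

For \eqref{eq:Ssharp}, the second bound in Lemma \ref{lem:two}(c) and \eqref{eq:small} show first that $\|S_\eta\|\leq C\eps$, and then that $(v,S_\eta v)\leq(1+C\eps)M\br{vm_\eta}$. Let now $a=m_\eta(\psi)$ and $\chi=M*(\psi\mu)$. We write $(\psi-a)m_\eta=\psi\mu+\psi(m_\eta-\mu)-am_\eta$ and use $\E[m_\eta]=\mu$:
\begin{equation}\label{eq:expand}
\E M\br{(\psi-a)m_\eta}\leq M\br{\psi\mu}-2\E[a\,m_\eta(\chi)]+2\E\big[a^2M\br{m_\eta}\big]+2\E M\br{\psi(m_\eta-\mu)}.
\end{equation}
We have $\E[a]=0$. By \eqref{eq:condvar} and \eqref{eq:small},
$$\E[a^2]\leq CM^+\br{\psi\mu},\qquad\Var(m_\eta(\chi))\leq C\eps\|\chi\|^2\leq C\eps^2M\br{\psi\mu}\leq C\eps^2M^+\br{\psi\mu}.$$
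So the two middle terms of \eqref{eq:expand} are $O(\eps M^+\br{\psi\mu})$. For the last one, \eqref{eq:condvar} and $MM^+=M^+-M$ give
$$\E M\br{\psi(m_\eta-\mu)}=\sum_kM_k\Var\big(m_\eta(\psi e_k)\big)\leq C(M^+-M)\br{\psi\mu}+C\eps M\br{\psi\mu}.$$
We conclude by Lemma \ref{lem:kernels}, recalling that $(N-1)\beta=2p$.
\end{proof}

\begin{proposition}\label{prop:inverse}
Let $f\in L_0^2(\mu)$, $\psi=(\mathrm{id}+2p\mathcal G)^{-1}f$ and $s^2=N\sigma^2(f)$. Then
$$\big|\Var F_N(f)-s^2\big|+\E\big[(F_N(f)-Y(\psi))^2\big]\leq C\eps s^2.$$
\end{proposition}

\begin{proof}
Write $F=F_N(f)$ and $Y=Y(\psi)$. Since $\E[F^2]\geq2\E[FY]-\E[Y^2]$, it suffices to prove
$$\E[F^2]\leq(1+C\eps)s^2,\qquad\E[Y^2]\leq(1+C\eps)s^2,\qquad\E[FY]\geq(1-C\eps)s^2.$$
Let $M'$ be the continuous positive definite kernel with coefficients $M_k/(1+M_k)\geq(1-C\beta)M_k$. There is $h\in L_0^2(\mu)$ such that $f=h+\varphi$ with $\varphi=(N-1)M'*(h\mu)+\text{constant}$. Then $D(\varphi)=(N-1)^2M'\br{h\mu}$, and Proposition \ref{prop:BL} gives
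$$\E[F^2]\leq(1+C\eps)NA,\qquad A\defi\|h\|^2+(N-1)M'\br{h\mu}=\mu(fh).$$
By Lemmas \ref{lem:sigma} and \ref{lem:kernels}, $A\leq\sigma(f)\|h\|_*\leq(1+C\eps)\sigma(f)A^{1/2}$. This proves the first bound.

The second follows from \eqref{eq:Y2}, \eqref{eq:Ssharp} and $\|\psi\|_*=\sigma(f)$.

For the third, \eqref{eq:ipp} gives $\E[FY]=s^2-N\E[\pi_\omega(f)\pi_\omega(\psi)]$. By \eqref{eq:condvar}, Lemma \ref{lem:kernels} and \eqref{eq:lower},
\begin{equation}\label{eq:pipsi}
\E[\pi_\omega(\psi)^2]\leq\frac CN\sigma^2(f),\qquad\E[\pi_\omega(f)^2]\leq C\eps\|f\|^2\leq CN\eps^2\sigma^2(f).
\end{equation}
The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsection{Comparison with the thermal equilibrium measure}
Let $q(x)\propto\int\prod_{j\geq2}\dd(x,x_j)^\beta\prod_{2\leq i<j}\dd(x_i,x_j)^\beta d\nu^{\otimes(N-1)}$ be the density of $\mu$ with respect to $\nu$. It is continuous and positive on $\T$.

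\begin{lemma}\label{lem:onepoint}
There is a function $\mathsf e$ with $0\leq\mathsf e\leq C\eps$ such that
\begin{equation}\label{eq:onepoint}
\ln q=\mu(\ln q)+2p\,\E[g(x_1,x_2)]-2pU^\mu+\mathsf e .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x,y\in\T$. For $t\in[0,1]$, let $\P^t$ be the ensemble of $N-1$ particles with reference measure $\dd(x,\cdot)^{t\beta}\dd(y,\cdot)^{(1-t)\beta}\nu$. With $\Lambda=\beta\sum_j(g(y,x_j)-g(x,x_j))$, Taylor's formula gives
$$\ln q(x)-\ln q(y)=\E^0[\Lambda]+\int_0^1(1-t)\Var^t(\Lambda)\,dt.$$
Under $\P^t$, the conditional law of one particle is again of the form $\pi^\tau$, hence $K$-regular. We apply Proposition \ref{prop:BL} under $\P^t$ to $g(x,\cdot)$, with $\varphi=(\mathcal P_{1/L}*g)(x,\cdot)$. By \eqref{eq:poisson} and \eqref{eq:coef},
$$|g(x,\cdot)-\varphi|^2\leq C(L\dd(x,\cdot))^{-\alpha},\qquad D(\varphi)\leq\frac C\beta\sum_{k\geq1}k^{\beta-1}e^{-2k/L}\leq\frac C\beta\ln L.$$
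The same holds with $y$ in place of $x$, so $\Var^t(\Lambda)\leq C(\beta^2NKL^{-\alpha}+\beta\ln L)\leq C\eps$. Finally $\P^0$ is the law of $\omega$ given $x_1=y$, and we obtain \eqref{eq:onepoint} by integrating $y$ against $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}(i) and (ii)]
By \eqref{eq:onepoint}, $\ln(d\mu/d\mu_V^p)=\mathsf e-v$, where $v=2pU^{\mu-\mu_V^p}+\text{constant}$ is continuous and $[v]<\infty$. Let $\varphi=(v-\sup\mathsf e)_+$. On $\{\varphi>0\}$ we have $d\mu/d\mu_V^p<1$. With $[\cdot,\cdot]$ the bilinear form of $[\cdot]^2$, it follows that
$$[\varphi]^2\leq[v,\varphi]=p\int\varphi\,d(\mu-\mu_V^p)\leq0 .$$
So $\varphi$ is constant, and it vanishes because both measures have mass one. Thus $v\leq\sup\mathsf e$. In the same way $v\geq\inf\mathsf e$, and (i) follows. By (i) and \eqref{def:sigma},
\begin{equation}\label{eq:sigmacomp}
\sigma_{\mu,p}(f)=e^{O(\eps)}\sigma_{\mu_V^p,p}(f).
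\end{equation}
Hence (ii) follows from Proposition \ref{prop:inverse}.
\end{proof}

\section{Stein's method and completion of the proof of Theorem \ref{thm:uniform}}\label{s5}
We keep $f$, $\psi$ and $s$ as in Proposition \ref{prop:inverse}, and we write $\sigma$ for $\sigma(f)$. Set
$$X=F_N(f)/s,\qquad X'=X-f(x_1)/s.$$
The variable $X'$ is a function of $\omega$, and $\E[X'^2]\leq C$ by \eqref{eq:lower}. In view of \eqref{eq:sigmacomp}, it suffices to bound $\dK(X)$. We use the classical smoothing and recursion scheme, see \cite{CGS}.

For $z\in\R$ and $\delta>0$, let $\vartheta$ be equal to $1$ on $(-\infty,z]$, to $0$ on $[z+\delta,\infty)$, and affine in between. Let $h$ be the bounded solution of $h'(u)-uh(u)=\vartheta(u)-\int\vartheta d\Phi$. By \cite[Lemma 2.4]{CGS}, $|h|\leq2$ and $|h'|\leq2$. Differentiating the equation gives
\begin{equation}\label{eq:h2}
|h''(u)|\leq2+2|u|+\delta^{-1}\mathbf 1_{[z,z+\delta]}(u).
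\end{equation}
We have $\dK(X)\leq\delta+\sup_z|\E[h'(X)-Xh(X)]|$. Introduce the $2$-Lipschitz function
$$G_\omega(y)\defi s\big(h(X'+y/s)-h(X')\big).$$
Proposition \ref{prop:inverse} allows us to replace $Xh(X)$ by $Y(\psi)h(X)/s$. By \eqref{eq:ipp}, we obtain
\begin{equation}\label{eq:stein}
\dK(X)\leq\delta+C\sqrt\eps+\sup_z\Big|\E\Big[h'(X)-\sigma^{-2}\Cov_{\pi_\omega}(\psi,G_\omega\circ f)\Big]\Big|.
\end{equation}
So far $f\in L_0^2(\mu)$ was arbitrary. We now assume $b\defi\|f\|_\infty/s\leq1$, since otherwise there is nothing to prove.

\begin{lemma}\label{lem:cov}
If $G$ is a deterministic $1$-Lipschitz function with $G(0)=0$, and $\chi=G\circ f$, then
$$\E\Big[\big(\Cov_{\pi_\omega}(\psi,\chi)-\mu(\psi\chi)\big)^2\Big]\leq C\sigma^4(b^2+\eps).$$
\end{lemma}

\begin{proof}
We have $\|\chi\|_\infty^2\leq Nb^2\sigma^2$, $\sigma(\chi)\leq\sigma$ and $|\mu(\psi\chi)|\leq\sigma^2$. By \eqref{eq:pipsi}, $\E[\pi_\omega(\psi)^2\pi_\omega(\chi)^2]\leq Cb^2\sigma^4$. By \eqref{eq:condvar}, it remains to bound $M^+\br{\psi\chi\mu}$.

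The zero frequency contributes at most $C\eps\sigma^4$. By Lemma \ref{lem:kernels}, the frequencies $|k|>L$ contribute at most $C\|\psi\chi\|^2/N\leq Cb^2\sigma^4$. By duality, the others contribute at most $C\beta\sup_\varphi\mu(\psi\chi\varphi)^2$, where $\varphi$ runs over the real trigonometric polynomials with frequencies $1\leq|k|\leq L$ and $[\varphi]\leq1$. Such a $\varphi$ satisfies $\|\varphi\|_\infty^2\leq C\ln L$ and $\sigma^2(\varphi)\leq1/p$. Hence, by Lemma \ref{lem:sigma},
$$\beta\mu(\psi\chi\varphi)^2\leq\beta\sigma^2\,\sigma^2(\chi\varphi)\leq C\beta\sigma^2\Big(\frac{Nb^2\sigma^2}p+\sigma^2\ln L\Big)\leq C\sigma^4(b^2+\eps).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}(iii)]
Let $\delta\geq b$. For $|y|\leq bs$,
$$G_\omega(y)=h'(X')y+\int_0^{bs}G_\omega''(t)(y-t)_+dt+\int_{-bs}^0G_\omega''(t)(t-y)_+dt,$$
and $|G''_\omega|\leq s^{-1}(4+2|X'|+\delta^{-1})$ on $[-bs,bs]$. We apply Lemma \ref{lem:cov} to the functions $y$, $(y-t)_+$ and $(t-y)_+$. With the Cauchy--Schwarz inequality, this gives
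$$\E\big|\Cov_{\pi_\omega}(\psi,G_\omega\circ f)-\mu(\psi\,G_\omega\circ f)\big|\leq C\sigma^2(b+\sqrt\eps).$$
Let $\Omega=\sup_{|t|\leq b}|h'(X'+t)-h'(X')|$. The function $y\mapsto G_\omega(y)-h'(X')y$ is $\Omega$-Lipschitz on $[-bs,bs]$. So Lemma \ref{lem:sigma} gives
$$\big|\mu(\psi\,G_\omega\circ f)-\sigma^2h'(X')\big|\leq\sigma^2\Omega.$$
Also $|h'(X)-h'(X')|\leq\Omega$. By \eqref{eq:h2},
$$\E[\Omega]\leq Cb+\frac b\delta\,\P\big(X\in[z-2\delta,z+3\delta]\big)\leq Cb\Big(1+\frac{\dK(X)}\delta\Big).$$
Inserting these bounds in \eqref{eq:stein}, we find $\dK(X)\leq C_1\big(\delta+\sqrt\eps+b\,\dK(X)/\delta\big)$ with $C_1\geq1$. We conclude by choosing $\delta=2C_1b$.
\end{proof}

\section{The high-temperature regime, proof of Theorem \ref{thm:high}}\label{s6}
In this section constants depend on $V$ and $P$, and $N$ is large. We write $\mu_\infty=\mu_V^P$ and $\sigma_N=\sigma_{\bmu,p}$, and $\|\cdot\|_j$ is the norm of $L^j(\mu_\infty)$.

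Let $\nu_\infty\propto(1+x^2)^Pe^{-V}dx$. For an arc $I$ and $R\geq1$, Assumption \ref{ass:V} gives $\nu_\infty(I)\leq C(R^{-\delta}+R^{2P+2}\lambda(I))$. Optimizing in $R$ yields $\nu_\infty(I)\leq C\lambda(I)^{2\alpha}$ for some $\alpha\in(0,1/2)$. So $\nu_\infty$ and $\nu\leq C\nu_\infty$ are $C$-regular. By Lemma \ref{lem:existence}, $\mu_\infty$ is well defined, $K\leq C$ and $\eps\leq C/N$. Since regular measures have bounded potentials, Lemma \ref{lem:existence} and Theorem \ref{thm:uniform}(i) also give
\begin{equation}\label{eq:domination}
\pi^\tau\leq C\bmu\leq C'\mu_\infty\qquad\text{for all }\tau.
\end{equation}

\begin{lemma}\label{lem:fixedP}
Let $r=d\bmu/d\mu_\infty$ and $f\in L^2(\mu_\infty)$. Then
\begin{gather}
\|r-1\|_2\leq\frac CN,\qquad\sup_x\E\Big|\frac{d\pi_\omega}{d\bmu}(x)-1\Big|\leq\frac C{\sqrt N},\label{eq:ratios}\\
|\sigma_N^2(f)-\sigma^2(f)|\leq C\int\big(f^2+\|f\|_2^2\big)\Big(|r-1|+\frac1N\Big)d\mu_\infty.\label{eq:sigmaN}
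\end{gather}
\end{lemma}

\begin{proof}
Let $r_0=d\mu_V^p/d\mu_\infty\leq C$. The two fixed point equations give
$$\ln r_0=\text{constant}-2PU^{\mu_V^p-\mu_\infty}+\frac PN\big(2U^{\mu_V^p}-\ln(1+x^2)\big).$$
We integrate against $\mu_V^p-\mu_\infty$ and use $g\br{\mu_V^p-\mu_\infty}\geq0$:
$$\|r_0-1\|_2^2\leq C\mu_\infty\big((r_0-1)\ln r_0\big)\leq\frac CN\|r_0-1\|_2.$$
Together with Theorem \ref{thm:uniform}(i), this proves the first bound.

Next, $d\pi_\omega/d\pi^{\bmu}=e^\xi/\pi^{\bmu}(e^\xi)$, where $\xi(x)=\beta\sum_{j\geq2}(U^{\bmu}(x)-g(x,x_j))$. We have $\xi\leq C$, so $|e^\xi-1|\leq C|\xi|$. We also have $\pi^{\bmu}(\xi)\geq-C$, so $\pi^{\bmu}(e^\xi)\geq c$. By \eqref{eq:negative}, $\E[\xi(x)^2]\leq C/N$. This proves the second bound with $\pi^{\bmu}$ in place of $\bmu$, and by \eqref{eq:onepoint} the ratio of these two measures is $1+O(1/N)$.

By Lemma \ref{lem:sigma}, the minimizers defining $\sigma_N(f)$ and $\sigma(f)$ both satisfy $\|\varphi\|_\infty+[\varphi]\leq C\|f\|_2$. Using each as a competitor in the other problem gives \eqref{eq:sigmaN}.
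\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
(i) The bounds on $\sigma^2(f)$ follow from Lemma \ref{lem:sigma}. By \eqref{eq:ratios},
\begin{equation}\label{eq:shift}
\big|\sqrt N\mathrm{fluct}_N(f)-N^{-1/2}F_N(f)\big|\leq CN^{-1/2}\|f\|_2.
\end{equation}
As $r$ is bounded and tends to $1$ in measure, \eqref{eq:sigmaN} shows that $\sigma_N(f)\to\sigma(f)$. Theorem \ref{thm:uniform} and \eqref{eq:sigmacomp} then give the convergence of the first two moments, and the CLT for bounded $f$. The CLT extends to $L^2(\mu_\infty)$ by density, since $N^{-1}\Var F_N(f)\leq C\|f\|_2^2$ by \eqref{eq:negative} and \eqref{eq:domination}.

(ii) Let $\ell=\|f\|_3^3/\sqrt N\geq N^{-1/2}$, which we may assume small. Since $\|r-1\|_3\leq CN^{-2/3}$, \eqref{eq:sigmaN} gives $|\sigma_N^2(f)-\sigma^2(f)|\leq C\ell$. By \eqref{eq:shift}, it suffices to prove that $\dK(X)\leq C\ell$ in the notation of Section \ref{s5}, with $f$ recentered under $\bmu$. Here $s$ is of order $\sqrt N$, and $|\psi|\leq|f|+C$.

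We start from \eqref{eq:stein}. Since $|G_\omega\circ f|\leq2|f|$ and $\bmu(\psi)=0$, \eqref{eq:domination} and \eqref{eq:ratios} give
$$\E\big|\Cov_{\pi_\omega}(\psi,G_\omega\circ f)-\bmu(\psi\,G_\omega\circ f)\big|\leq CN^{-1/2}.$$
Let $\delta\geq C_0N^{-1/2}$, with $C_0$ so large that $\pi_\omega(|f|>\delta s)\leq1/2$ for all $\omega$. Then for every $u\in\R$,
$$\P(X'\in[u,u+\delta])\leq2\,\P(X\in[u-\delta,u+2\delta])\leq C(\delta+\dK(X)).$$
Using \eqref{eq:h2} when $|t|\leq1$ and $|h'|\leq2$ otherwise, we get for every deterministic $t$
$$\E|h'(X'+t)-h'(X')|\leq C|t|\Big(1+\frac{\dK(X)}\delta\Big).$$
Now $G_\omega(y)=y\int_0^1h'(X'+ty/s)dt$ and $\pi_\omega\leq C\bmu$. By Fubini's theorem,
$$\E\big|\bmu(\psi\,G_\omega\circ f)-\sigma_N^2(f)h'(X')\big|+\E|h'(X)-h'(X')|\leq C\,\frac{\bmu(|\psi|f^2+|f|)}s\Big(1+\frac{\dK(X)}\delta\Big).$$
Hence $\dK(X)\leq\delta+C\ell(1+\dK(X)/\delta)$, and we take for $\delta$ a large multiple of $\ell$.

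(iii) Let $U=U^{\mu_V^p}$ and $\tilde g(x,y)=g(x,y)-U(x)-U(y)+g\br{\mu_V^p}$. The density of $\P$ with respect to $(\mu_V^p)^{\otimes N}$ is $Z^{-1}\exp(-\beta\sum_{i<j}\tilde g(x_i,x_j))$, where $Z\geq1$ by Jensen's inequality. Integrating \eqref{eq:onepoint} against $\bmu$, we find
$$\E[\tilde g(x_1,x_2)]=\E[g(x_1,x_2)]-g\br{\bmu}+g\br{\bmu-\mu_V^p}\geq-C/N.$$
The relative entropy of $\P$ with respect to $\mu_\infty^{\otimes N}$ is therefore at most
$$-Np\,\E[\tilde g(x_1,x_2)]+N\bmu(\ln r_0)\leq C+CN\|r_0-1\|_2\leq C.$$
So events whose $\mu_\infty^{\otimes N}$-probability tends to zero also have $\P$-probability tending to zero. For independent copies $\xi_i$ of a real random variable, Esseen's inequality \cite{Ess} states that
$$\sup_b\mathrm{Prob}\Big(\Big|\sum_{i\leq N}\xi_i-b\Big|\leq l\Big)\leq Cl\big(N\E\min\{(\xi_1-\xi_2)^2,l^2\}\big)^{-1/2}.$$
We take $\xi_i=f(x_i)$ under $\mu_\infty^{\otimes N}$ and $l=A\sqrt N$. The right-hand side tends to zero when $f\notin L^2(\mu_\infty)$.
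\end{proof}

\section{Intermediate temperatures, proof of Theorem \ref{thm:inter}}\label{s7}
In this section $V=PW$, constants depend on $W$, and $N$ is large. Let $Q_W=W-\ln(1+x^2)$. We recall from \cite[Chapter I]{ST} that $\mu_W$ has compact support and a continuous potential, and that $2U^{\mu_W}+Q_W$ attains its minimum at every point of the support. The set of its minimizers is the compact set $\Sigma$.

\subsection{A priori estimates}
\begin{lemma}\label{lem:apriori}
Under Assumption \ref{ass:W}(i):
\begin{enumerate}[label=(\alph*)]
\item $\pi^\tau\leq P^C\lambda$ for all $\tau$, and $\E[\dd(x_1,x_2)^{-a}]\leq C$ for some $a>0$.
\item The law of $(x_1,x_2)$ converges weakly to $\mu_W\otimes\mu_W$.
\item If $A\subset\R\setminus\Sigma$ is closed in $\R$ and $j\geq0$, then $P\int_A(1+x^2)^jd\bmu\to0$.
\end{enumerate}
\end{lemma}

Point (a) proves Theorem \ref{thm:inter}(i). Its proof is close in spirit to the isotropic averaging of Thoma \cite{Th}.

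\begin{proof}
(a) The density of $\pi^\tau$ with respect to $\lambda$ is
$$\zeta_\tau=Z_\tau^{-1}e^{-2pU^\tau-Q},\qquad Q\defi PW-(p+1)\ln(1+x^2)\geq cP\ln(1+x^2)-CP.$$
Jensen's inequality on $[0,1]$ gives $Z_\tau\geq e^{-CP}$, so that
\begin{equation}\label{eq:tail}
\zeta_\tau\leq e^{C_0P-Q}.
\end{equation}
Let $\tilde Q=\min(Q,C_0P)$ and $\tilde\zeta_\tau=Z_\tau^{-1}e^{-2pU^\tau-\tilde Q}$. Then $\zeta_\tau\leq\tilde\zeta_\tau\leq\max(\zeta_\tau,1)$, so $\lambda(\tilde\zeta_\tau)\leq2$. The function $\tilde Q$ is constant outside a fixed compact subset of $\R$. It is thus $\gamma$-H\"older on $\T$ with constant $CP$, for some $\gamma\in(0,1)$, and $|\mathcal P_y*\tilde Q-\tilde Q|\leq CPy^\gamma$. For $0<y\leq1/2$, \eqref{eq:poisson} and the inequality $\exp(\mathcal P_y*\ln\tilde\zeta_\tau)\leq\mathcal P_y*\tilde\zeta_\tau$ give
\begin{equation}\label{eq:average}
\zeta_\tau(x)\exp\Big(p\int\ln\Big(1+\frac{y^2}{\dd(x,x')^2}\Big)d\tau(x')\Big)\leq e^{CPy^\gamma}\,\mathcal P_y*\tilde\zeta_\tau(x).
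\end{equation}
The choice $y=P^{-1/\gamma}$ yields $\zeta_\tau\leq CP^{1/\gamma}$.

Now take for $\tau$ the empirical measure of $\omega$, integrate \eqref{eq:average} against $\lambda$ and take the expectation. By Jensen's inequality, $p\,\E\ln(1+y^2\dd(x_1,x_2)^{-2})\leq CPy^\gamma+\ln2$. Therefore
$$\P(\dd(x_1,x_2)\leq y)\leq C\min\big(y^\gamma+P^{-1},\,P^{1/\gamma}y\big)\leq Cy^{\gamma/(1+\gamma)},$$
which gives the negative moment.

(b) By (a) and the positivity of relative entropy, $\mu_W(\ln\zeta_\tau)\leq C\ln P\leq C\ln P+\pi^\tau(\ln\zeta_\tau)$. With the same random $\tau$, taking expectations gives
$$2p\,\E[g(x_1,x_2)]+\bmu(Q)\leq2pg\br{\bmu,\mu_W}+\mu_W(Q)+C\ln P.$$
Let $\mu$ be a weak limit point of $\bmu$ on $\T$. By \eqref{eq:negative}, $\hat\mu_N\to\mu$ in probability along the subsequence, so the law of $(x_1,x_2)$ tends to $\mu\otimes\mu$. Dividing by $P$ and using lower semicontinuity,
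$$2g\br\mu+\mu(Q_W)\leq2g\br{\mu,\mu_W}+\mu_W(Q_W).$$
On the other hand $\mu_W(2U^{\mu_W}+Q_W)\leq\mu(2U^{\mu_W}+Q_W)$. Adding the two inequalities gives $g\br{\mu-\mu_W}\leq0$, so $\mu=\mu_W$.

(c) For $R$ large, the region $|x|\geq R$ is handled by \eqref{eq:tail}. We may thus assume that $A$ is compact. From $\mu_W(\ln\zeta_\tau)\leq C\ln P$ we get
$$\ln\zeta_\tau(x)\leq-2pU^\tau(x)-Q(x)+2p\,\tau(U^{\mu_W})+\mu_W(Q)+C\ln P.$$
The map $(x,\tau)\mapsto U^\tau(x)$ is lower semicontinuous, $U^{\mu_W}$ is continuous, and $A\cap\Sigma=\emptyset$. So there are $c>0$ and a weak neighborhood $\mathcal O$ of $\mu_W$ such that $\zeta_\tau\leq e^{-cP}$ on $A$ for $\tau\in\mathcal O$ and $N$ large. By (b), \eqref{eq:negative} and Chebyshev's inequality, the empirical measure of $\omega$ lies outside $\mathcal O$ with probability $O(1/N)$. Hence $P\bmu(A)\leq Pe^{-cP}+O(\beta)$.
\end{proof}

The quantity $\eps$ need no longer be small. The next lemma replaces Lemma \ref{lem:conditional}.

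\begin{lemma}\label{lem:soft}
Let $\chi\in\mathcal C(\T)$. Then $\pi_\omega(\chi)\to\mu_W(\chi)$ in probability. If $\mu_W(\chi)=0$, then $\limsup\beta^{-1}\mathcal S(\chi)\leq g\br{\chi\mu_W}$.
\end{lemma}

\begin{proof}
The kernel $M^+/\beta$ converges to $g$ locally uniformly off the diagonal, and $|M^+|/\beta\leq C\dd^{-a/2}$. By Lemma \ref{lem:apriori}, $\E|M^+(x_1,x_2)|=O(\beta)$ and
\begin{equation}\label{eq:energy}
\beta^{-1}\E\big[\chi(x_1)\chi(x_2)M^+(x_1,x_2)\big]\longrightarrow g\br{\chi\mu_W}.
\end{equation}
By \eqref{eq:cavity}, $\E[c_\eta^{-1}-1]\to0$, and if $\mu_W(\chi)=0$, then $\E[\pi_\eta(\chi)^2]\leq\E[\chi(x_1)\chi(x_2)/w(x_1,x_2)]\to0$. Moreover
$$\E\iint\big|c_\eta^{-1}w-1\big|\,d\pi_\eta d\pi_\eta=\E\big|1-c_\eta/w(x_1,x_2)\big|\longrightarrow0.$$
So the law of $(x_1,x_2)$ given $\eta$ is close to $\pi_\eta\otimes\pi_\eta$ in total variation. It follows that $\pi_\eta(\chi)$, $m_\eta(\chi)$ and $\pi_\omega(\chi)$ tend to $\mu_W(\chi)$ in probability, for every $\chi\in\mathcal C(\T)$.

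Let now $\mu_W(\chi)=0$. By \eqref{eq:Sbound} and \eqref{eq:energy}, it remains to show that $\E[m_\eta(\chi)^2J]\to0$, where
$$J\defi\frac{c_\eta^{-1}-1}\beta\geq\sum_{k\neq0}\frac{M_k}\beta|\hat\pi_\eta(k)|^2.$$
Keeping finitely many terms of the sum, we see that $(g\br{\mu_W}-J)_+\to0$ in probability, hence in $L^1$. By \eqref{eq:energy} for the constant function, $\E[J]\to g\br{\mu_W}$. Thus $J\to g\br{\mu_W}$ in $L^1$. Since $m_\eta(\chi)$ is bounded and tends to zero in probability, the claim follows.
\end{proof}

\subsection{Convergence of the characteristic function}
\begin{proof}[Proof of Theorem \ref{thm:inter}(ii)]
By \eqref{eq:negative} and Lemma \ref{lem:apriori}(c), we may multiply $f$ by a smooth cutoff equal to $1$ near $\Sigma$. We thus assume $f\in H^s(\T)$. Let $X=\sqrt\beta F_N(f)$ and $v=\sigma_\Sigma^2(f)$.

\textit{Upper bound on the variance.} Let $\varphi=f+\varphi_0$ with $\varphi_0\in\mathcal C_c^\infty(\T\setminus\Sigma)$. By Proposition \ref{prop:BL}, Lemma \ref{lem:apriori} and \eqref{eq:coef},
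$$\E[X^2]\leq2P\bmu(\varphi_0^2)+(1+o(1))\beta D(\varphi)\longrightarrow2[\varphi]^2.$$
Such functions $\varphi_0$ are dense among the functions of $H^{1/2}(\T)$ vanishing a.e. on $\Sigma$: one translates near each endpoint and mollifies, and isolated points have zero capacity. Hence $\limsup\E[X^2]\leq v$.

\textit{Duality.} Equip $H^{1/2}(\T)/\R$ with the scalar product $2[\cdot,\cdot]$. Let $\mathcal V$ be the closure of the set of potentials $U^{\chi\mu_W}$ with $\chi\in\mathcal C(\T)$ and $\mu_W(\chi)=0$, and let $f_{\mathcal V}$ be the orthogonal projection of $f$ on $\mathcal V$. Since $2[f,U^{\chi\mu_W}]=\mu_W(f\chi)$ and $2[U^{\chi\mu_W}]^2=g\br{\chi\mu_W}$,
\begin{equation}\label{eq:dual}
\sup_\chi\big\{2\mu_W(f\chi)-g\br{\chi\mu_W}\big\}=2[f_{\mathcal V}]^2.
\end{equation}
By dominated convergence, $\mathcal V$ contains $U^{\chi\mu_W}$ for all bounded measurable centered $\chi$. Let $\Sigma_n$ be the set where the absolutely continuous part of $\mu_W$ has $\lambda$-density at least $1/n$. Then $\mathcal V$ contains $U^{h\lambda}$ for every bounded $h$ with $\lambda(h)=0$ that vanishes off $\Sigma_n$. So $f-f_{\mathcal V}$ is a.e. constant on each $\Sigma_n$, hence on $\Sigma$ by Assumption \ref{ass:W}(ii). The supremum \eqref{eq:dual} is therefore at least $v$.

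\textit{Conclusion.} Fix $\delta>0$, and choose a continuous centered $\chi$ with $2\mu_W(f\chi)-g\br{\chi\mu_W}\geq v-\delta$. Let $Y=Y(\chi)/(N\sqrt\beta)$. By \eqref{eq:ipp}, \eqref{eq:Y2}, Lemma \ref{lem:soft} and $N\beta\to\infty$,
$$\E[XY]\to\mu_W(f\chi),\qquad\limsup\E[Y^2]\leq g\br{\chi\mu_W}.$$
Hence $\limsup\E[(X-Y)^2]\leq\delta$ and $\liminf\E[X^2]\geq v-\delta$. As $\delta$ is arbitrary, $\E[X^2]\to v$, and then $|\mu_W(f\chi)-v|\leq\sqrt{v\delta}$. Let $X'=X-\sqrt\beta f(x_1)$. By \eqref{eq:ipp} and Lemma \ref{lem:soft}, locally uniformly in $t$,
$$\E[Ye^{\ii tX}]=\beta^{-1/2}\,\E\Big[e^{\ii tX'}\pi_\omega\Big(\big(\chi-\pi_\omega(\chi)\big)e^{\ii t\sqrt\beta f}\Big)\Big]=\ii t\,\mu_W(f\chi)\,\E[e^{\ii tX}]+o(1).$$
Letting $\delta\to0$, we see that $\phi_N(t)=\E[e^{\ii tX}]$ satisfies $\phi_N'(t)+vt\phi_N(t)\to0$ locally uniformly. Therefore $\phi_N(t)\to e^{-vt^2/2}$.
\end{proof}

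\appendix
\section{Appendix: proof of Proposition \ref{prop:sharp}}\label{app}
Let $n=\lfloor\sqrt N\rfloor$, $I_0=[2,3]$ and $I_k=[k/n,k/n+1/N]$ for $1\leq k\leq n$. Let $V_N$ be constant on each $I_k$ and infinite elsewhere, and let $N_k$ be the number of particles in $I_k$. The vector $(N_1,\dots,N_n)$ charges every integer point of the simplex $\{u_k\geq0,\ \sum_k u_k\leq N\}$. The gradient of its log-Laplace transform is thus onto the interior of this simplex. So we can choose the values of $V_N$ such that $\E[N_k]=1/2$ for $1\leq k\leq n$.

To bound $K$, we use the Nikolskii inequality of \cite{ELS}: if $u=\int\ln|\cdot-y|d\mathfrak m(y)$ for a compactly supported positive measure $\mathfrak m$ of mass at most $q$, then for every interval $I$
$$\sup_Ie^u\leq\frac{C(1+q)^2}{|I|}\int_Ie^{u(x)}dx.$$
On each $I_k$, the density of $\pi^\tau$ is a uniform limit of multiples of such functions $e^u$, with $q=2p$. It is therefore at most $CN^3$, and $K\leq CN^3$.

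Write $\sigma=\sigma_{\mu_{V_N}^p,p}$. For signs $\iota_k=\pm1$, let $f^\iota=\sum_{k=1}^n\iota_k\mathbf 1_{I_k}$. On the upper half-plane, consider
$$\varphi(z)=\sum_{k=1}^n\iota_k\min\Big(1,\frac{\ln_+\big(1/(2n|z-k/n|)\big)}{\ln(N/2n)}\Big).$$
The terms have disjoint supports, so $\varphi=f^\iota$ on $\bigcup_{k\geq0}I_k$. By the Dirichlet principle, $[\varphi]^2\leq\frac1{2\pi}\int|\nabla\varphi|^2\leq Cn/\ln N$. With $\Theta=\beta\ln N\to\infty$, \eqref{def:sigma} gives
$$N\sigma^2(f^\iota)\leq Cn/\Theta.$$
As $\mathcal G$ is compact, $\sigma^2(\cos(j\,\cdot))\to1/2$ when $j\to\infty$ with $N$ fixed. So there is a function $f^0=t\cos(j\,\cdot)$, with $0\leq t\leq1$, such that $N\sigma^2(f^0)=n\Theta^{-1/2}$. For $f_N=f^\iota+f^0$, we then have $s\sim\sqrt n\,\Theta^{-1/4}\to\infty$, uniformly in the signs.

Finally,
$$F_N(f_N)=\sum_{k=1}^n\iota_k\big(N_k-\tfrac12\big)+F_N(f^0),\qquad\big|N_k-\tfrac12\big|\geq\tfrac12.$$
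Fix the configuration and draw the signs uniformly at random. By the Littlewood--Offord inequality of Erd\H{o}s \cite{Erd}, such a sum falls in a given interval of length $l$ with probability at most $C(1+l)/\sqrt n$. By Fubini's theorem, some deterministic choice of signs satisfies
$$\P\big(|F_N(f_N)|\leq\sqrt n\,\Theta^{-1/8}\big)\leq C\big(n^{-1/2}+\Theta^{-1/8}\big)\longrightarrow0.$$
Since $\sqrt n\,\Theta^{-1/8}/s\to\infty$, this proves the proposition.\qed

\begin{thebibliography}{BCDP06}
\small
\bibitem[ALOV24]{ALOV} N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant. Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid. \textit{Ann. of Math.} 199, 2024.
\bibitem[BCDP06]{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta. Spectral gap estimates for interacting particle systems via a Bochner-type identity. \textit{J. Funct. Anal.} 232, 2006.
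\bibitem[BG24]{BG} G. Borot and A. Guionnet. Asymptotic expansion of $\beta$ matrix models in the multi-cut regime. \textit{Forum Math. Sigma} 12, 2024.
\bibitem[BH20]{BH} P. Br\"and\'en and J. Huh. Lorentzian polynomials. \textit{Ann. of Math.} 192, 2020.
\bibitem[BLS18]{BLS} F. Bekerman, T. Lebl\'e and S. Serfaty. CLT for fluctuations of $\beta$-ensembles with general potential. \textit{Electron. J. Probab.} 23, 2018.
\bibitem[CGS11]{CGS} L. H. Y. Chen, L. Goldstein and Q.-M. Shao. \textit{Normal Approximation by Stein's Method}. Springer, 2011.
\bibitem[DGR26]{DGR} M. G. Delgadino, R. Gvalani and M. Rosenzweig. Sharp mean-field estimates for diffusive log/Riesz gases in the Hilbert--Schmidt regime. arXiv:2609.02743.
\bibitem[DKM98]{DKM} P. Deift, T. Kriecherbauer and K. T.-R. McLaughlin. New results on the equilibrium measure for logarithmic potentials in the presence of an external field. \textit{J. Approx. Theory} 95, 1998.
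\bibitem[DLP26]{DLP} C. Dworaczek Guera, G. Lambert and L. Peilen. Mesoscopic transition for $\beta$-ensembles at intermediary temperature. arXiv:2609.25301.
\bibitem[DM24]{DM} C. Dworaczek Guera and R. Memin. CLT for real $\beta$-ensembles at high temperature. \textit{Electron. J. Probab.} 29, 2024. arXiv:2301.05516.
\bibitem[ELS94]{ELS} T. Erd\'elyi, X. Li and E. B. Saff. Remez- and Nikolskii-type inequalities for logarithmic potentials. \textit{SIAM J. Math. Anal.} 25, 1994.
\bibitem[Erd45]{Erd} P. Erd\H{o}s. On a lemma of Littlewood and Offord. \textit{Bull. Amer. Math. Soc.} 51, 1945.
\bibitem[Ess68]{Ess} C.-G. Esseen. On the concentration function of a sum of independent random variables. \textit{Z. Wahrsch. Verw. Gebiete} 9, 1968.
\bibitem[FLS08]{FLS} R. L. Frank, E. H. Lieb and R. Seiringer. Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators. \textit{J. Amer. Math. Soc.} 21, 2008.
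\bibitem[HL21]{HL} A. Hardy and G. Lambert. CLT for circular beta-ensembles at high temperature. \textit{J. Funct. Anal.} 280, 2021.
\bibitem[Joh98]{Joh} K. Johansson. On fluctuations of eigenvalues of random Hermitian matrices. \textit{Duke Math. J.} 91, 1998.
\bibitem[KKO13]{KKO} Yu. Kondratiev, T. Kuna and N. Ohlerich. Spectral gap for Glauber type dynamics for a special class of potentials. \textit{Electron. J. Probab.} 18, 2013.
\bibitem[KL05]{KL} Yu. Kondratiev and E. Lytvynov. Glauber dynamics of continuous particle systems. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} 41, 2005.
\bibitem[KM00]{KM} A. B. J. Kuijlaars and K. T.-R. McLaughlin. Generic behavior of the density of states in random matrix theory and equilibrium problems in the presence of real analytic external fields. \textit{Comm. Pure Appl. Math.} 53, 2000.
\bibitem[MM23]{MM} G. Mazzuca and R. Memin. CLT for $\beta$ ensembles at high-temperature, and for integrable systems: a transfer operator approach. arXiv:2304.10323.
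\bibitem[NT18]{NT} F. Nakano and K. D. Trinh. Gaussian beta ensembles at high temperature: eigenvalue fluctuations and bulk statistics. \textit{J. Stat. Phys.} 173, 2018.
\bibitem[Shc13]{Shc} M. Shcherbina. Fluctuations of linear eigenvalue statistics of $\beta$ matrix models in the multi-cut regime. \textit{J. Stat. Phys.} 151, 2013.
\bibitem[ST97]{ST} E. B. Saff and V. Totik. \textit{Logarithmic Potentials with External Fields}. Springer, 1997.
\bibitem[Tho24]{Th} E. Thoma. Overcrowding and separation estimates for the Coulomb gas. \textit{Comm. Pure Appl. Math.} 77, 2024.
\bibitem[WZ26]{WZ} Z. Wang and X. Zhao. Uniform partition-function estimates for Coulomb modulated energy at all positive temperatures. arXiv:2609.00867.
\bibitem[Zha26]{Zh} A. Zhang. Almost-optimal bulk regularity conditions in the CLT for G$\beta$E. arXiv:2610.24211.
\end{thebibliography}

\end{document}
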